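\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{On the beginning of generic dynamical Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a mixing horseshoe of a $C^2$ surface diffeomorphism, conservative or not. We describe the Lagrange spectrum of a generic smooth function $f$ near its first accumulation point $c$. Either $c$ is the limit of a cascade of periodic orbits with a negative eigenvalue, or it is the value of $f$ at a homoclinic or heteroclinic point. Both cases occur for open sets of functions, and the second is open and dense when all eigenvalues are positive. In the second case the spectrum below $c$ is finite or converges to $c$ exponentially fast. Typically, its dimension function is then continuous near $c$, and asymptotic at $c+\epsilon$ to a multiple of $\log|\log\epsilon|/|\log\epsilon|$. It follows that generic horseshoes with positive eigenvalues and dimension less than one, close to conservative ones, have dimension functions with finitely many discontinuities.
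\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical spectra}
Given a bi-infinite sequence of positive integers $(a_n)$, put
$$h_n=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots].$$
The finite values of $\limsup_{n\to\infty}h_n$ form the \emph{Lagrange spectrum} $\cL$, and those of $\sup_nh_n$ form the \emph{Markov spectrum}; see \cite{CF}. The beginning of these sets is well understood.
\begin{itemize}
\item By Markov's theorem, below $3$ they consist of a sequence increasing to $3$. The value $3$ is attained by the Sturmian sequences in the words $11$ and $22$; see \cite{B}.
\item Moreira \cite{M3} proved that $d(t)=HD(\cL\cap(-\infty,t))$ is continuous, and positive exactly for $t>3$. Here $HD$ is the Hausdorff dimension.
\item Erazo, Guti\'errez-Romo, Moreira and Roma\~na \cite{EGMR} proved that $d(3+\epsilon)\sim2\log|\log\epsilon|/|\log\epsilon|$.
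\end{itemize}
Behind the first and third facts is the identity $[2;2,U]+[0;1,1,U]=3$, valid for every tail $U$. This paper asks what replaces them when no such identity is available.

\subsection{Dynamical spectra}
Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $S$ with a mixing horseshoe $\Lambda$, and let $f\in C^q(S,\mathbb R)$, $q\ge2$. For $z\in\Lambda$ set
$$\ell_{\varphi,f}(z)=\limsup_{n\to\infty}f(\varphi^nz),\qquad m_{\varphi,f}(z)=\sup_{n\in\mathbb Z}f(\varphi^nz).$$
The images of these maps are the spectra $\cL_{\varphi,f}$ and $\mathcal M_{\varphi,f}$. We write $\Lambda_t=\{m_{\varphi,f}\le t\}$ and
$$L_{\varphi,f}(t)=HD(\cL_{\varphi,f}\cap(-\infty,t)),\qquad M_{\varphi,f}(t)=HD(\mathcal M_{\varphi,f}\cap(-\infty,t)).$$

For generic conservative $\varphi$ and generic $f$, these two functions are equal and continuous \cite{CMM,LMV}. Villamil \cite{V} considered generic $\varphi$ close to a conservative map. He proved that the discontinuities of $L_{\varphi,f}$ can accumulate only at the first accumulation point of $\cL_{\varphi,f}$ and, when $HD(\Lambda)\ge1$, at the point $\tilde c_{\varphi,f}$ where $L_{\varphi,f}$ reaches its maximum. Whether they do accumulate there was left open.

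Concerning the beginning of the spectra, Moreira \cite{Mmin} answered a question of Yoccoz by showing that the minimum is typically isolated and comes from a periodic orbit. When the function depends only on the future of a point, the first accumulation point has been studied for one-sided shifts \cite{KS} and for interval maps with holes \cite{GS,GH}. Sturmian words and period doubling appear there. On a horseshoe the past and the future compete, and this competition is our subject.

\subsection{Statement of the main theorems}
For a compact invariant set $X\subset\Lambda$ put $m(X)=\max_Xf$, and let
$$c=c_f=\inf\{m(X):X\subset\Lambda\text{ is a horseshoe}\}.$$
A \emph{flip orbit} is a periodic orbit in $\Lambda$ with a negative eigenvalue. We call $\Lambda$ \emph{oriented} if it has no flip orbit. This is the case for horseshoes of Poincar\'e maps of geodesic flows on orientable negatively curved surfaces.

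To pass from horseshoes to dimensions of spectra we use the condition
\begin{equation}\tag{P}
HD(\ell_{\varphi,f}(X))=\min\{1,HD(X)\}\quad\text{for every horseshoe }X\subset\Lambda.
\end{equation}
It holds for a residual set of $\varphi$ and, given such $\varphi$, for a residual set of $f$. See \cite[Proposition 3.2]{V}, which is deduced from \cite{M50,MR} without using conservativity.

\begin{theorem}\label{main}
There are an open set $\mathcal H\subset C^q(S,\mathbb R)$ and a residual set $\mathcal G\supset\mathcal H$ with the following properties. For $f\in\mathcal G$, the first accumulation point of $\cL_{\varphi,f}$ is $c=c_f$. If $f\in\mathcal G\setminus\mathcal H$, there are infinitely many flip orbits $O$ with $m(O)<c$, and their values tend to $c$. If $f\in\mathcal H$, then:
\begin{enumerate}
\item[(a)] $c=f(z_*)$ for a non-periodic point $z_*$, which is backward and forward asymptotic to periodic orbits $p^-$ and $p^+$. The three orbits lie in one chain transitive subset of $\Lambda_c$.
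\item[(b)] The set $\cL_{\varphi,f}\cap(-\infty,c)$ is finite, or it is a sequence converging to $c$ exponentially fast. The latter requires that $p^+=p^-$ and that the product of the eigenvalues of this orbit be $\pm1$.
\item[(c)] If \textup{(P)} holds, then $L_{\varphi,f}$ and $M_{\varphi,f}$ are equal and continuous on a half-line $(-\infty,c+\epsilon_0)$, $\epsilon_0>0$. Moreover, for some $C_*>0$,
$$L_{\varphi,f}(c+\epsilon)\sim C_*\frac{\log|\log\epsilon|}{|\log\epsilon|}\qquad(\epsilon\to0^+).$$
\end{enumerate}
\end{theorem}

No assumption is made on $HD(\Lambda)$ or on the Jacobian of $\varphi$. The following two consequences are immediate, the second by \cite[Theorem 1.1]{V}.

\begin{corollary}
If $\Lambda$ is oriented, then $\mathcal H$ is open and dense. If in addition no periodic orbit has eigenvalues with product $1$, then for $f\in\mathcal H$ only finitely many points of $\cL_{\varphi,f}$ precede its first accumulation point.
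\end{corollary}

\begin{corollary}
Let $\varphi_0$ be conservative, with an oriented mixing horseshoe. For a residual set of $\varphi$ near $\varphi_0$ and a residual set of $f$, the function $L_{\varphi,f}$ has finitely many discontinuities if $HD(\Lambda)<1$. If $HD(\Lambda)\ge1$, they can accumulate only at $\tilde c_{\varphi,f}$.
\end{corollary}

So, for oriented horseshoes, the Sturmian structure of Markov's theorem is not generic, while the law of \cite{EGMR} is. The cascades of Theorem \ref{main} cannot be excluded in general.

\begin{theorem}\label{cascade}
There are a dissipative mixing horseshoe and a nonempty open set of functions, disjoint from $\mathcal H$, each of which has infinitely many flip orbits $O$ with $m(O)<c_f$.
\end{theorem}

Two questions remain open. We do not decide whether $\mathcal H$ is dense for non-oriented horseshoes close to conservative ones, nor whether $L_{\varphi,f}$ is continuous near $c$ in the presence of a cascade.

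\section{Preliminary results}

\subsection{Stable and unstable dimensions}
We fix a Markov partition and identify points of $\Lambda$ with their symbolic sequences. In an adapted metric, $\|D\varphi|E^s\|$ and $\|D\varphi^{-1}|E^u\|$ are at most $\lambda<1$, and $\|D\varphi^{\pm1}\|\le\Gamma$. For some $\vartheta>0$ the stable and unstable holonomies of $\Lambda$ are $C^{1+\vartheta}$ and the bundles $E^s,E^u$ are $\vartheta$-H\"older. We denote by $e^s,e^u$ unit vectors in these bundles. We use shadowing and bounded distortion freely; see \cite{PT}.

Let $D_u(X)$ and $D_s(X)$ be the box dimensions of the projections of a compact invariant set $X$ to the unstable and stable Cantor sets. For a horseshoe, their sum is $HD(X)$ and each is comparable to the entropy. For a set of finite type, each is the maximum over its transitive components. Put $D(t)=D_u(\Lambda_t)+D_s(\Lambda_t)$, so that $L_{\varphi,f}\le M_{\varphi,f}\le D$.

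\begin{proposition}[{\cite[Theorem 1 and the remark after it]{LMV}}]\label{cont}
The set $\mathcal R$ of functions without critical points on $\Lambda$ is open and dense. For $f\in\mathcal R$, the functions $D_u(\Lambda_t)$ and $D_s(\Lambda_t)$ are continuous in $t$, and equal to the Hausdorff dimensions of the corresponding projections.
\end{proposition}

For $z'\in W^u(z)$ define
$$d^u(z,z')=\lim_{n\to\infty}\frac{d(\varphi^{-n}z,\varphi^{-n}z')}{\|D\varphi^{-n}|E^u_z\|},$$
and define $d^s$ in the same way. By bounded distortion, $d^u(z,z')$ is positive for $z'\ne z$, and asymptotic to $d(z,z')$ as $z'\to z$ in the leaf. It is H\"older on the pairs whose symbols agree before a given time. Also $d^u(\varphi z,\varphi z')=\|D\varphi|E^u_z\|\,d^u(z,z')$.

\subsection{Chain transitive sets}
A compact invariant set $Y$ is \emph{chain transitive} if any two of its points are joined by arbitrarily fine pseudo-orbits in $Y$. Examples are $\omega$-limit sets, closures of homoclinic orbits, and Hausdorff limits of chain transitive sets.

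For such $Y$, the sequences all of whose words of length $N$ occur in $Y$ form transitive sets of finite type, which decrease to $Y$. Thus $Y$ is a limit of periodic orbits and, unless it is itself a periodic orbit, of horseshoes. By expansivity, a limit of horseshoes or of distinct periodic orbits is never a periodic orbit. This gives:

\begin{lemma}\label{chain}
If $Y$ is chain transitive and is not a periodic orbit, then $m(Y)\ge c$. Every element of $\cL_{\varphi,f}$ below $c$ is the value $m(O)$ of a periodic orbit, and for $t<c$ only finitely many periodic orbits have $m(O)\le t$.
\end{lemma}

\subsection{Christoffel words}\label{chr}
Start from two letters $(\alpha_0,\beta_0)$. Obtain $(\alpha_{j+1},\beta_{j+1})$ from $(\alpha_j,\beta_j)$ by replacing one of the two words with $\gamma_j=\alpha_j\beta_j$. Then $\gamma_j=\alpha_0V_j\beta_0$, where $V_j$ is a palindrome and a prefix of $V_{j+1}$, and
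\begin{equation}\label{eq:chr}
\alpha_j\gamma_j^\infty=\alpha_0(V_j\alpha_0\beta_0)^\infty,\qquad {}^\infty\gamma_j\,\beta_j={}^\infty(\alpha_0\beta_0V_j)\,\beta_0.
\end{equation}
These are standard consequences of the factorization of Christoffel words; see \cite{BLRS}. We call the limits $U=\lim V_j$ \emph{characteristic words}. They have $O(n^3)$ prefixes of length $n$ in total \cite{Mi}.

Now let $\alpha_0,\beta_0$ be words in the symbols of $\Lambda$ whose concatenations are admissible. Denote by $\tilde U$ the reversal of $U$ as a word in these two letters. Consider the point
$$z=\tilde U\beta_0|\alpha_0U,$$
where the bar marks time zero. Let $z'$ be obtained from $z$ by replacing the central block $\beta_0\alpha_0$ with $\alpha_0\beta_0$. If $z'\ne z$, we call $(z,z')$ a \emph{Sturmian pair}.

\section{Proof of Theorem \ref{main}}

For typical $f$, the value $c$ is attained at a single point $z_*\in\Lambda_c$. The main task is to show that $z_*$ is isolated in its chain component $\Omega$, unless there is a cascade.

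Suppose it is not isolated. We cut orbits at their returns near $z_*$ and rearrange the pieces. No rearrangement can produce a homoclinic orbit on which $f<c$. This forces $\Omega$ to be written in just two words, and then to be Sturmian. A Sturmian $\Omega$ imposes an identity on $Df(z_*)$, which fails for typical $f$. Once $z_*$ is isolated, a finite graph describes all orbits with values near $c$, and (a)--(c) are read from it.

\subsection{The typical functions}
Put $\theta=1/(100\log\Gamma)$ and $\tau=\frac{\theta}{10}\log(1/\lambda)$. Fix $\delta>0$, depending only on $\varphi$ and $\Lambda$, much smaller than $\tau$ and $\vartheta$. Condition (G2) below and its proof follow \cite[Proposition 1]{Mmin}.

\begin{lemma}\label{typ}
For a dense set of $f\in\mathcal R$ there is a set of finite type $H$, containing $\Lambda_t$ for some $t>c_f$, such that:
\begin{enumerate}
\item[(G1)] $Df(e^u)$ and $Df(e^s)$ do not vanish on $H$;
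\item[(G2)] $|f(z)-f(z')|\ge C^{-1}d(z,z')^{1+\delta/2}$ for $z,z'\in H$;
\item[(G3)] $|Df(e^u_z)|\,d^u(z,z')\ne|Df(e^s_z)|\,d^s(z,z')$ for every Sturmian pair;
\item[(G4)] at each homoclinic point $z\in H$ of a periodic orbit, $|Df(e^u_z)/Df(e^s_z)|$ avoids a given countable set depending on $z$.
\end{enumerate}
\end{lemma}

The countable sets in (G4) are specified in the proof of Lemma \ref{sharp}.

\begin{proof}
Let $f_0\in\mathcal R$. For $t<c_{f_0}$ the set $\Lambda_t$ lies in a set of finite type without horseshoes, so $D(t)=0$. By Proposition \ref{cont} we can choose $H$ of box dimension less than $\delta/10$. Embed $S$ in a Euclidean space and consider $f=f_0+\langle v,\cdot\rangle$ with $v$ small.

A $2^{-j(1+\delta/2)}$-net of $H$ has $O(2^{j\delta/4})$ pairs of points. For a pair at distance at least $2^{-j}$, the set of $v$ with $|f(z)-f(z')|\le C2^{-j(1+\delta/2)}$ has measure $O(2^{-j\delta/2})$. By Borel--Cantelli, (G2) holds for almost every $v$.

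Each of the other conditions asks that $v$ avoid a family of affine hyperplanes. For (G1), the family depends $\vartheta$-H\"older continuously on a point of $H$. For (G3) and fixed $\alpha_0,\beta_0$, it depends H\"older continuously on $U$, which ranges over a set of box dimension zero. For (G4) it is countable. In each case the union has measure zero.
\end{proof}

Fix such an $f$. A limit of horseshoes $X$ with $m(X)\to c$ contains a point $z_*$ with $f(z_*)=c$. By (G2), it is the only such point in $H$. Let $\Omega$ be the largest chain transitive subset of $\Lambda_c$ containing $z_*$. It is not a periodic orbit. Taking Hausdorff limits, we see that
\begin{equation}\label{eq:near}
\text{a chain transitive $Y$ with $m(Y)$ close to $c$ lies close to $\Omega$.}
\end{equation}

Near $z_*$ we use product coordinates $z=(x,y)$ on $\Lambda$, centered at $z_*$. The coordinate $x$ depends only on the future of $z$, and $y$ only on its past. By (G1) we can normalize them so that
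$$f(z)=c+F(z)+O(|z|^{1+\vartheta}),\qquad F(z)=x+y,\quad |z|=\max\{|x|,|y|\}.$$
Let $Q(\rho)=\{|z|\le\rho\}$. We call a point \emph{low} if $f<c$ there, and an orbit low if all its points are. By (G2), for small $\rho$,
\begin{equation}\label{eq:slack}
|f-c|\ge\rho^{1+\delta}\ \text{ on }H\setminus Q(\rho),\qquad |F(z)|\ge|z|^{1+\delta}\ \text{ on }H\cap Q(\rho),
\end{equation}
and $F$ has the sign of $f-c$ on $H\cap Q(\rho)$. Reversing time exchanges $x$ and $y$, so every statement below has a mirror version.

An \emph{$\eps$-orbit} is a periodic orbit $O\subset H$ whose points outside $Q(\eps)$ are low. For every $\eps>0$, periodic orbits close enough to $\Omega$ in the Hausdorff distance are $\eps$-orbits and meet $Q(\eps)$. If $z\in O$ is near $z_*$, then \eqref{eq:slack} gives
\begin{equation}\label{eq:strad}
F(h)\ge0\ \text{ and }\ |z-h|\le e\quad\Longrightarrow\quad|z|\le\max\{\eps,(2e)^{1/(1+\delta)}\}.
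\end{equation}

\subsection{Technical lemmas}
The first lemma adapts a claim in the proof of the main theorem of \cite{Mmin}.

\begin{lemma}\label{short}
For small $\rho$, the set $Q(\rho)$ contains no periodic point of period at most $\theta\log(1/\rho)$. In particular $z_*$ is not periodic.
\end{lemma}

\begin{proof}
Let $p$ be such a point, of minimal period $n$, so that $\Gamma^n\le\rho^{-1/100}$. For $0<i<n$, expansivity gives $d(\varphi^ip,p)\ge C^{-1}\rho^{1/100}$. Hence $f(\varphi^iz_*)\le c-\rho^{1/50}$. The set $\varphi^iQ(2\rho^{1/10})$ therefore consists of low points and misses $Q(2\rho^{1/10})$.

Take a $\rho$-orbit $O$ that meets $Q(\rho)$ and is not the orbit of $p$. A \emph{passage} is a maximal segment of a $\varphi^n$-orbit in $O\cap Q(\rho^{1/10})$ that meets $Q(\rho^{1/2})$. Distinct passages are disjoint in time.

At the last two points of a passage, $|x|\ge\rho^{1/8}$ and $|y|\le2\rho^{1/2}$. These points are low, so $x<0$ at both. Thus the unstable eigenvalue of $p$ is positive, and $x<x(p)$ along the whole passage. In the same way, the stable eigenvalue is positive and $y<y(p)$.

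Insert or delete turns around $p$ in each passage, so that its least distance to $p$ lies in $[\rho^{3/4},\rho^{1/2}]$. This can be done in at least two ways at each occurrence. The inequalities $x<x(p)$ and $y<y(p)$ persist. Hence $F(z)\le-|z|/2$ on the new passages, and their points are low.

The ends of a passage are at least $\log(1/\rho)/(3\log\Gamma)$ iterates of $\varphi$ away from its points in $Q(2\rho^{1/2})$. So the points outside the passages move by $O(\rho^{1/2+\tau})$. They remain low by \eqref{eq:slack}. We have built an infinite transitive set with $m<c$, against Lemma \ref{chain}.
\end{proof}

To \emph{cut} an $\eps$-orbit $O$ at a radius $r>2\eps$ is to mark some of its points in $Q(r)$, including all those in $Q(r/2)$. The marked points are \emph{junctions}, and the words read between consecutive junctions are \emph{letters}. We also speak of the junctions of any concatenation of letters, and write $u|w$ for one preceded by $u$ and followed by $w$.

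Prepending a letter $w$ to a future acts on $x$ by a contraction $\phi_w$. Appending $w$ to a past acts on $y$ by a contraction $\psi_w$. Let $\lambda^u_w$ and $\lambda^s_w$ be the moduli of their derivatives at the periodic point $w^\infty$. On $Q(2r)$ they multiply distances by these factors, up to $1+o(1)$ as $r\to0$, uniformly in $w$. We call $w$ \emph{even} if both maps are increasing, that is, if both eigenvalues of $\varphi^{|w|}$ at $w^\infty$ are positive. Put
$$a_w=5r\lambda_w^u,\qquad b_w=5r\lambda_w^s.$$
Let $x_w$ be the $x$-coordinate of some junction of $O$ followed by $w$. Let $y_w$ be the $y$-coordinate of some junction of $O$ preceded by $w$.

\begin{lemma}\label{cut}
For small $r$ the following hold.
\begin{enumerate}
\item[(i)] Every letter has $\lambda^{|w|}\le r^{2\tau}$. Every concatenation of letters is an orbit in $H$. Its points other than junctions are low and lie outside $Q(r/4)$. Its junctions $u|w$ satisfy $|x-x_w|\le a_w$ and $|y-y_u|\le b_u$.
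\item[(ii)] A junction of $O$ of norm $r$ has a coordinate equal to $-r$. Suppose $x=-r$, and let $\beta$ be the letter that follows. Then, in every concatenation, the junctions followed by $\beta$ are low. In particular $\beta^\infty$ is low.
\item[(iii)] In the situation of \textup{(ii)} let $\sigma=y(\beta^\infty)$. If a letter $w$ does not commute with $\beta$, then $h_w={}^\infty\beta|w\beta^\infty$ has $F(h_w)\ge0$. In particular $x_w\ge-\sigma-a_w$.
\end{enumerate}
\end{lemma}

We call $\beta$, or its analogue when $y=-r$, the \emph{dominant} letter.

\begin{proof}
By Lemma \ref{short} and the closing lemma, $d(\varphi^iz_*,z_*)>r^{1/4}$ for $0<|i|\le\frac\theta5\log(1/r)$. For such $i$, the set $\varphi^iQ(3r)$ consists of low points and misses $Q(3r)$. This bounds the lengths of letters from below, and deals with the points at such a distance from a junction. Any other non-junction point is within $O(r^{1+2\tau})$ of a point of $O\setminus Q(r/2)$, so it is low by \eqref{eq:slack}. This proves (i).

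Junctions of $O$ have $x\ge-r$, so \eqref{eq:slack} gives $y\le r-(r/2)^{1+\delta}$ for all of them. The errors in (i) are $O(r^{1+2\tau})$, and (ii) follows.

The orbit of $h_w$ is homoclinic to $\beta^\infty$ and is not periodic. By Lemma \ref{chain} it has a point that is not low. By (i) and (ii), this point is $h_w$.
\end{proof}

\begin{lemma}\label{long}
For small $\rho$, a low periodic orbit disjoint from $Q(\rho)$ has period at most $20\log(1/\rho)/\log(1/\lambda)$.
\end{lemma}

\begin{proof}
Suppose the orbit $(z_j)$ has a larger period $T$, with $z_0$ closest to $z_*$. We find a block shorter than $T$ that can be doubled at any set of its occurrences while all points stay low. This contradicts Lemma \ref{chain}. Fix a small $\rho_0$, independent of $\rho$.

Suppose first that $z_j\notin Q(\rho_0)$ for $T/4\le j\le3T/4$. As $T$ is large, two points with indices in $[3T/8,5T/8]$ are $\rho_0^2$-close. Double the block between them. Points with indices in $[T/4,3T/4]$ move by $O(\rho_0^2)$, and the others by $O(\lambda^{T/8})=o(\rho^2)$. All remain low by \eqref{eq:slack}.

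Otherwise, among the $i\in[0,T]$ with $z_i\in Q(\rho_0)$, choose one minimizing $|z_i|\lambda^{-|i-T/2|/4}$. Then $i\ne0,T$, because $\lambda^{T/16}<\rho$. With $r=|z_i|$, every $z_j\in Q(\rho_0)$ satisfies
$$|z_j|\ge r\lambda^{|j-i|/4}.$$
Cut the orbit at all its visits to $Q(r)$, and double the dominant letter $\beta$ at $z_i$. It is shorter than $T$, since $z_0$ is another junction. By Lemma \ref{cut} only the old junctions $z_j$ need checking. They move by
$$O\big(r\lambda^{\max\{|j-i|,|\beta|\}}\big)=O\big(r^{1+\tau}\lambda^{|j-i|/2}\big),$$
which is less than the margin in \eqref{eq:slack}.
\end{proof}

\begin{lemma}\label{gap}
If $z_*$ is not isolated in $\Omega$, there are points of $\Omega$ of arbitrarily small norm $r>0$ such that no point of $\Omega$ has norm in $(r,r^{1-\tau/30})$.
\end{lemma}

\begin{proof}
Let a point of $\Omega$ have $x=-|z|=-r$. Cut a nearby periodic orbit $O$ at the norm of the corresponding point, with dominant letter $\beta$. Letters commuting with $\beta$ have $x_w\le-r/2$, and $O$ passes very near $z_*$. So some junction leads from such a letter to a letter $w$ that does not commute with $\beta$. It is within $O(r^{1+2\tau})$ of $h_w$, so \eqref{eq:strad} gives $|\sigma|\le r^{1+\tau}$.

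By Lemma \ref{cut}(iii), no point of $\Omega$ has $x=-|z|\in[-r/3,-r^{1+\tau/3}]$. The mirror statement holds for $y$.

If the lemma failed, every interval $[s,s^{1-\tau/30}]$ with $s$ small would contain a norm. We could then find three norms $r_1>r_2>r_3\ge r_1^{1+\tau/3}$, each less than a third of the preceding one. Two of them are attained by the same coordinate, a contradiction.
\end{proof}

\subsection{Reduction to two letters}
In this subsection and the next we assume:
\begin{equation}\tag{A}
\text{only finitely many flip orbits are low, and $z_*$ is not isolated in $\Omega$.}
\end{equation}
We will reach a contradiction.

\begin{proposition}\label{two}
At arbitrarily small radii there are two even letters $\alpha,\beta$ such that $\Omega$ consists of concatenations of $\alpha$ and $\beta$. In all such concatenations the non-junction points are low. Futures starting with $\beta$ have smaller $x$ than those starting with $\alpha$. Pasts ending with $\alpha$ have smaller $y$ than those ending with $\beta$.
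\end{proposition}

\begin{proof}
Take $r$ from Lemma \ref{gap}, so small that $Q(3r)$ meets no low flip orbit and contains no periodic point with a zero coordinate. This is possible because at most one periodic point has the same past as $z_*$, and at most one has the same future.

Let $O$ be an $\eps$-orbit close to $\Omega$, where $\eps$ will be chosen after $r$. Change $r$ slightly so that it is the largest norm in $O\cap Q(2r)$, and cut $O$ at all its visits to $Q(r)$. Reversing time if necessary, the dominant letter $\beta$ has $x_\beta=-r$. It is even, because $\beta^\infty$ is low.

Put $\kappa=r^{\tau/40}$. Write $P\lesssim P'$ if $P\le r^{-C\delta}P'$, with $C$ depending only on $\varphi$ and $\Lambda$. By the choice of $\delta$, the finitely many such factors below are negligible against $\kappa^{-1}$.

\smallskip\noindent\emph{Step 1: the letters are separated.}
The orbit $O$ has no point in $Q(r/\kappa)\setminus Q(r)$. Suppose a junction is followed by $w$, and a second junction has $x$-coordinate within $a_w/(C\kappa)$ of it. Then the two orbits stay $r/(2\kappa)$-close for $|w|$ iterates. So they visit $Q(r)$ at the same times and read the same letter. Hence distinct letters satisfy
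\begin{equation}\label{eq:sep}
a_w+a_{w'}\lesssim\kappa|x_w-x_{w'}|,\qquad b_w+b_{w'}\lesssim\kappa|y_w-y_{w'}|.
\end{equation}
In particular they do not commute. In any concatenation, the junctions are the visits to $Q(2r)$, and their coordinates determine the adjacent letters.

Lemma \ref{long} now bounds $|\beta|$, and gives $b:=b_\beta\ge r^C$. There are finitely many possibilities for $\beta$, each with $\sigma\ne0$. So we may assume $\eps<b$ and $2\eps<|\sigma|^{1+\delta}$. By \eqref{eq:strad},
\begin{equation}\label{eq:exit}
|\sigma|+|x_w|\lesssim b+a_w\qquad\text{if $\beta|w$ occurs in $O$ and $w\ne\beta$}.
\end{equation}

Since $\phi_\beta$ is increasing, $\beta^\infty$ has the smallest $x$ among the futures of all concatenations. Therefore:
\begin{equation}\label{eq:mon}
\text{a junction of $O$ followed by an even letter $w\ne\beta$ has $y<\sigma$.}
\end{equation}
Indeed, otherwise $F\ge F(h_w)\ge|\sigma|^{1+\delta}>2\eps$ at that junction.

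\smallskip\noindent\emph{Step 2: some letter other than $\beta$ is even.}
Cut $O$ again, keeping only the junctions not followed by $\beta$. Their largest norm is bounded below independently of $O$, because $z_*$ is not isolated. The new dominant letter has the form $w\beta^k$ with $w\ne\beta$. Its periodic orbit is low. So $w$ is even and, by Lemma \ref{long}, has length bounded independently of $O$.

A junction followed by $w$ has $y<\sigma$, by \eqref{eq:mon}. Since $\psi_\beta$ is increasing and fixes $\sigma$, some letter $u_0\ne\beta$ has $y_{u_0}<\sigma$.

\smallskip\noindent\emph{Step 3: a third letter gives a second low periodic orbit.}
Suppose there are at least three letters. Let $s$ be the maximum of $-y$ over the junctions of $O$, and let $a=\max_{w\ne\beta}a_w$. Every junction has $x\le s+2\eps$. By Lemma \ref{cut}(iii), \eqref{eq:sep} and \eqref{eq:exit},
$$a\lesssim\kappa(|s|+|\sigma|+a+b),\qquad|\sigma|\lesssim a+b,\qquad b\lesssim\kappa(|\sigma|+|s|).$$
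The first inequality compares two letters other than $\beta$, and the last compares $u_0$ with $\beta$. As $s\ge-\eps$, it follows that $s>0$ and
$$a+b+|\sigma|\lesssim\kappa s.$$

Let $\alpha$ precede a junction with $y=-s$. Then $\alpha\ne\beta$, and $b_\alpha\lesssim\kappa s$ by \eqref{eq:sep}. By \eqref{eq:slack}, junctions of $O$ have $x\le s-(s/2)^{1+\delta}$. Since $s\ge r^C$, the errors $a+b_\alpha$ are much smaller than $s^{1+\delta}$. Hence all junctions preceded by $\alpha$ are low, in every concatenation.

Thus $\alpha^\infty$ is low and $\alpha$ is even. Put $\sigma'=x(\alpha^\infty)$. The mirror of Lemma \ref{cut}(iii) holds, and gives
\begin{equation}\label{eq:mirr}
y_u\ge-\sigma'-b_u\qquad(u\ne\alpha).
\end{equation}

\smallskip\noindent\emph{Step 4: the contradiction.}
Put $K=b+a_\alpha$. Apply \eqref{eq:exit} to a junction $\beta|w$ with $w\ne\beta$. If $w\ne\alpha$, then \eqref{eq:sep} gives $a_w\lesssim\kappa(|x_w|+|\sigma'|+a_\alpha)$. In either case $|\sigma|\lesssim K+\kappa|\sigma'|$. The mirror argument at a junction $u|\alpha$ gives $|\sigma'|\lesssim K+\kappa|\sigma|$. So
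$$|\sigma|+|\sigma'|\lesssim K.$$

Suppose $b\ge a_\alpha$, and let $u\notin\{\alpha,\beta\}$. By \eqref{eq:mirr}, $\sigma-y_u\lesssim b+b_u$. By \eqref{eq:sep}, $b+b_u\lesssim\kappa|y_u-\sigma|$. Hence $y_u>\sigma$, and every junction preceded by $u\beta^k$, $k\ge0$, has $y>\sigma$. By \eqref{eq:mon}, the first letter after $u$ that differs from $\beta$ is not $\alpha$. It is therefore again outside $\{\alpha,\beta\}$, and $O$ never returns to $\alpha$. This is absurd, because $O$ is periodic.

If $a_\alpha>b$, then $|\alpha|$ is bounded in terms of $r$. We may then assume $2\eps<|\sigma'|^{1+\delta}$, and the mirror argument applies.

\smallskip
So there are exactly two letters. By Step 2 the second one, which we call $\alpha$, is even, has bounded length and has $y_\alpha<\sigma$. Finally let $O\to\Omega$ along a sequence with the same pair of letters.
\end{proof}

\subsection{Sturmian sets and the derivative of $f$}
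Start from the pair $(\alpha_0,\beta_0)$ of Proposition \ref{two}. We construct pairs $(\alpha_j,\beta_j)$ as in \S\ref{chr} whose concatenations contain $\Omega$. The procedure is that of Markov's theorem, as presented in \cite{B}.

The words $\alpha_j,\beta_j$ are even, and are ordered as in Proposition \ref{two}. Thus $x$ increases with the future in the lexicographic order with $\beta_j<\alpha_j$, and $y$ increases with the past in the order with $\alpha_j<\beta_j$. We say that a junction \emph{dominates} another if both its coordinates are at least as large.

The original junctions interior to $\alpha_j$ or $\beta_j$ have type $\alpha_i|\beta_i$ with $i<j$. So they are dominated by every junction $\beta_j|\alpha_j$. In a periodic sequence containing both words, every junction of level $j$ of a type other than $\beta_j|\alpha_j$ is dominated, with a definite margin, by a junction $\beta_j|\alpha_j$ at an end of its run. Approximating $\Omega$ by periodic sequences, we see inductively that $z_*$ has type $\beta_j|\alpha_j$.

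Drop the index $j$, let $\gamma=\alpha\beta$, and put
$$p={}^\infty\gamma|\gamma^\infty,\qquad h^u={}^\infty\gamma|\alpha\gamma^\infty,\qquad h^s={}^\infty\gamma\,\beta|\gamma^\infty,$$
$$A=x(h^u)-x(p)>0,\qquad B=y(h^s)-y(p)>0.$$
The points $h^u$ and $h^s$ are homoclinic to $p$, and each dominates all junctions of its own orbit. By Lemma \ref{chain},
\begin{equation}\label{eq:AB}
F(p)+A\ge0,\qquad F(p)+B\ge0.
\end{equation}

Below, $o(1)$ denotes a quantity that is small with the initial radius and tends to zero when both $|\alpha|$ and $|\beta|$ tend to infinity. A junction $\beta|\alpha$ has
\begin{equation}\label{eq:four}
x-x(p)=\begin{cases}o(A)&\text{before }\alpha\beta,\\A+o(A)&\text{before }\alpha\alpha,\end{cases}
\qquad
y-y(p)=\begin{cases}o(B)&\text{after }\alpha\beta,\\B+o(B)&\text{after }\beta\beta.\end{cases}
\end{equation}
In particular $|p|\le3(A+B)$. Lemma \ref{short} then gives $\lambda^{|\gamma|}\le(3(A+B))^{10\tau}$.

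\begin{lemma}\label{farey}
Exactly one of $\alpha\alpha$ and $\beta\beta$ occurs in $\Omega$. If it is $\alpha\alpha$, then $A\le(1+o(1))B$. If it is $\beta\beta$, then $B\le(1+o(1))A$.
\end{lemma}

\begin{proof}
At least one occurs, as $\Omega$ is not a periodic orbit. By \eqref{eq:AB} and \eqref{eq:four}, a junction $\beta\beta|\alpha\alpha$ has $F>0$, so it does not occur.

Suppose both words occur. By chain transitivity, so does $\beta\beta\gamma^l\alpha\alpha$ for some $l\ge1$. Hence $\Omega$ has junctions $z=\beta\beta|\gamma\alpha$ and $z'=\beta\gamma|\alpha\alpha$.

The future of $z$ has $x$ within $2\lambda^{|\gamma|}A$ of $x(h^s)$. Its past either ends with $\beta\beta\beta$, and then $y>y(h^s)$, or ends with $\gamma\beta$, and then $y$ is within $2\lambda^{|\gamma|}B$ of $y(h^s)$. Thus $F(z)\ge-2\lambda^{|\gamma|}(A+B)$. Comparing $z'$ with $h^u$ gives the same bound for $F(z')$. By \eqref{eq:slack},
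$$|z|,\ |z'|\le(A+B)^{1+\tau}.$$
But $z-z'=(-A,B)+o(A+B)$ by \eqref{eq:four}, a contradiction.

If $\alpha\alpha$ occurs, then so does a junction $\beta|\alpha\alpha$. It gives $F(p)+A-o(A+B)\le0\le F(p)+B$. The other case is symmetric.
\end{proof}

We replace $\beta$ by $\gamma$ if $\alpha\alpha$ occurs, and $\alpha$ by $\gamma$ otherwise. This continues the construction.

\begin{proposition}\label{isolated}
Assumption \textup{(A)} is contradictory.
\end{proposition}

\begin{proof}
Suppose that from some step on only $\beta$ is replaced. Then $\Omega$ consists of $\alpha^\infty$ and the orbit of ${}^\infty\alpha\,\beta\,\alpha^\infty$, so $z_*$ is isolated. The symmetric case is the same. Hence both words are replaced infinitely often, and
$$z_*=\lim p_j=\tilde U\beta_0|\alpha_0U$$
for a characteristic word $U$. Let $(z_*,z_*')$ be the Sturmian pair. By \eqref{eq:chr}, both $\varphi^{|\gamma_j|}h_j^u$ and $\varphi^{-|\gamma_j|}h_j^s$ converge to $z_*'$. The properties of $d^u$ and $d^s$ give
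$$A_j\sim\lambda^u_{\gamma_j}\,|Df(e^u_{z_*})|\,d^u(z_*,z_*'),\qquad B_j\sim\lambda^s_{\gamma_j}\,|Df(e^s_{z_*})|\,d^s(z_*,z_*').$$
Put $J(w)=\log(\lambda_w^s/\lambda_w^u)$. Then
$$\log(B_j/A_j)=J(\gamma_j)+\Theta+o(1),$$
where the constant $\Theta$ is nonzero by (G3). By Lemma \ref{farey} and bounded distortion,
$$J(\beta_j)\ge-\Theta-o(1),\quad J(\alpha_j)\le-\Theta+o(1),\quad J(\gamma_j)=J(\alpha_j)+J(\beta_j)+o(1).$$
If $\Theta>0$, every late replacement of $\beta_j$ lowers $J(\beta_j)$ by at least $\Theta/2$. This contradicts the first inequality. If $\Theta<0$, every late replacement of $\alpha_j$ raises $J(\alpha_j)$ by at least $|\Theta|/2$. This contradicts the second.
\end{proof}

\subsection{The homoclinic case}
Assume now that $z_*$ is isolated in $\Omega$. Flip orbits are allowed in this subsection.

Choose $N$ so large that the central word $v$ of length $2N+1$ of $z_*$ is the central word of no other point of $\Omega$, and that $f<c$ on the cylinders of all other central words of $\Omega$. Let $G$ be the graph with these words as vertices and their overlaps as edges. Its paths code the orbits that stay near $\Omega$.

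By Lemma \ref{chain}, the nontrivial strongly connected components of $G\setminus\{v\}$ are simple cycles. The orbit of $z_*$ visits $v$ only once, so it is asymptotic to two such cycles $p^-$ and $p^+$. Let $\mu$ be the inverse of the unstable eigenvalue of $p^+$, and let $\nu$ be the stable eigenvalue of $p^-$.

From now on, junctions are visits to $v$ and letters are first return paths to $v$. Fix a large $k_0$. A letter is \emph{deep} if it begins with the forward path of $z_*$ through $k_0$ turns of $p^+$, and ends with the backward path of $z_*$ through $k_0$ turns of $p^-$. By \eqref{eq:near}, periodic orbits with $m$ close to $c$ are concatenations of deep letters.

Before a letter with $i$ initial turns we have $|x|\asymp|\mu|^i$. After a letter with $k$ final turns we have $|y|\asymp|\nu|^k$. If $p^+=p^-$, a deep letter cannot leave the cycle and come back to it. The deep letters then form a single family $w_k$, indexed by the number of turns.

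\begin{lemma}\label{sharp}
There is $\eta>0$ with the following property. Let $O$ be a periodic concatenation of deep letters, not of the form $w_k^\infty$, and let $R$ be the largest norm of its junctions. Then some junction of $O$ has $F\ge\eta R$.

If $p^+=p^-$, the junction of $w_k^\infty$ has $|F|\ge\eta|z|$, and $F<0$ there is possible only if $|\mu|=|\nu|$.
\end{lemma}

\begin{proof}
Let $p^+\ne p^-$. Suppose $x<0$ before some deep letter. Adding many final turns around $p^-$ keeps $x$ negative and bounded away from $0$, and makes $y$ as small as we wish. Two such letters generate a horseshoe with $m<c$, which is impossible. So $x>0$, and likewise $y>0$, at all junctions. Hence $F\ge|z|$.

Let $p^+=p^-$. A junction $w_k|w_{k'}$ has
$$x=(a+o(1))\mu^{k'},\qquad y=(b+o(1))\nu^k,$$
where $a,b\ne0$ and the errors are small with $1/k_0$. The ratio $a/b$ is $Df(e^u_{z_*})/Df(e^s_{z_*})$ times a constant independent of $f$. We choose (G4) so that $|a/b|\notin|\mu|^{\mathbb Z}$ when $|\mu|=|\nu|$. Reversing time if necessary, we then have $|a\mu^k|\ge(1+\eta')|b\nu^k|$ for all large $k$ and some $\eta'>0$.

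Let $k$ be the least index in $O$, so that $R\asymp|\mu|^k$. If $a\mu^k>0$, a junction followed by $w_k$ has $F\ge\eta R$.

If $a\mu^k<0$, the junctions $w_{k'}|w_k$ with $k'\ge k$ are low. Apply Lemma \ref{chain} to the orbit of ${}^\infty w_k|w_{k'}w_k^\infty$. It gives
$$(b+o(1))\nu^k+(a+o(1))\mu^{k'}\ge0\qquad(k'>k).$$
Taking $k'=k+2$ shows that $|\mu|=|\nu|$. By (G4), the left side is then at least a fixed multiple of $|\mu|^k$, uniformly in $k'>k$. Since $O$ contains a junction $w_k|w_{k'}$ with $k'>k$, the first assertion follows. The same computation gives the second.
\end{proof}

\begin{proposition}\label{open}
Every $g\in\mathcal R$ close enough to $f$ satisfies \textup{(a)--(c)}, and $c_g$ is the first accumulation point of $\cL_{\varphi,g}$.
\end{proposition}

\begin{proof}
For $g$ close to $f$ and $k_0$ large, junctions between deep letters satisfy
$$|g(z)-g(z_*)-F(z)|\le\tfrac\eta2|z|.$$
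On the other vertices of $G$, the function $g$ stays below $g(z_*)$ by a fixed amount. Also $|c_g-c_f|\le\|g-f\|_\infty$, so \eqref{eq:near} applies to $g$. From here on $m$, $c$ and $\Lambda_t$ refer to $g$.

Lemma \ref{sharp} gives $m(X)\ge g(z_*)$ for every horseshoe $X$. Concatenations of very deep letters give horseshoes and periodic orbits with values greater than $g(z_*)$ and tending to it. So $c=g(z_*)$, and (a) holds. By Lemma \ref{chain}, $c$ is the first accumulation point.

By Lemma \ref{sharp}, a periodic orbit with value slightly below $c$ is some $w_k^\infty$. In that case $|\mu|=|\nu|$ and $c-m(w_k^\infty)\asymp|\mu|^k$. This proves (b).

\smallskip\noindent\emph{Asymptotics.}
Put $n=|\log\epsilon|$. Let $X_\epsilon$ be the horseshoe generated by the letters with at least $n/|\log|\mu||$ initial turns and at least $n/|\log|\nu||$ final turns. By Lemma \ref{sharp}, $X_{\epsilon/C}\subset\Lambda_{c+\epsilon}$, and every horseshoe in $\Lambda_{c+\epsilon}$ lies in $X_{C\epsilon}$.

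The compulsory turns contribute a factor $\asymp\epsilon^{\chi_u}$ to $\lambda_w^u$, for a constant $\chi_u>0$. The rest of a letter follows one of finitely many routes, with any number of turns around each cycle on the route. Let $d\ge1$ be the largest number of cycles on a route. Summing geometric series, for small $\xi>0$ we get
$$\sum_w(\lambda_w^u)^\xi\asymp\epsilon^{\chi_u\xi}\,\xi^{-d}.$$
By Bowen's formula, this sum is $\asymp1$ at $\xi=D_u(X_\epsilon)$. Hence $D_u(X_\epsilon)\sim d\log n/(\chi_un)$. The same holds for $D_s$, with a constant $\chi_s$. Approximating $\Lambda_t$ by sets of finite type, we obtain
\begin{equation}\label{eq:asy}
D(c+\epsilon)\sim C_*\frac{\log n}{n},\qquad C_*=\frac d{\chi_u}+\frac d{\chi_s}.
\end{equation}

\smallskip\noindent\emph{Continuity.}
Let $t=c+\epsilon$ with $\epsilon$ small, and take $c+\epsilon/2<t'<t''<t$. Choose a set of finite type between $\Lambda_{t'}$ and $\Lambda_{t''}$. It has components $X^u$ and $X^s$ with
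$$D_u(X^u)\ge D_u(\Lambda_{t'}),\qquad D_s(X^s)\ge D_s(\Lambda_{t'}).$$
We connect each of them to $\Omega$ inside $\Lambda_{t''}$, using the idea of good positions from \cite{CMM}.

Let $X$ be either component. Its entropy is at least $\log n/(Cn)$, and its letters have length at least $n/C$. So, for any fixed $K$ and small $\epsilon$, some past in $X$ is followed in $X$ by more than $K$ different letters.

Suppose a new future lies between two futures that follow this past in $X$. Then $g\le t''$ at the present junction and at all earlier ones, because $g$ is monotone on unstable leaves near $z_*$. To find such a future, call the part of a letter up to its arrival at $p^-$ its \emph{prefix}.
\begin{itemize}
\item If the letters have at least three prefixes, take the middle one of three and continue around $p^-$ forever. There is no further junction.
\item Otherwise one prefix occurs with at least $K/2$ different numbers of final turns. Among the three letters with most turns, take the middle one in the unstable order, and follow it by the future of $z_*$. The only new junction has $x=0$ and $|y|\le C|\nu|^{K/2}\epsilon$. So $g\le c+\epsilon/2$ there if $K$ is large.
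\end{itemize}
In both cases we get an orbit in $\Lambda_{t''}$ from $X$ to $\Omega$. Reversing time gives one from $\Omega$ to $X$.

Therefore $X^u\cup X^s$ lies in a chain transitive subset of $\Lambda_{t''}$, and so in a horseshoe $Z$ with $m(Z)<t$. By (P), $L_{\varphi,g}(t)\ge HD(Z)\ge D(t')$. Letting $t'\to t$ and using Proposition \ref{cont}, we conclude that
$$L_{\varphi,g}(t)=M_{\varphi,g}(t)=D(t).$$
For $t\le c$ all three vanish. Proposition \ref{cont} and \eqref{eq:asy} now give (c).
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $\mathcal H$ be the union of the open sets given by Proposition \ref{open}. Let $\mathcal F_N$ be the set of functions having at least $N$ flip orbits with $m<c_f$. It is open, since $c_f$ is continuous in $f$.

By Proposition \ref{isolated}, each function of the dense set in Lemma \ref{typ} lies in $\mathcal H$ or in every $\mathcal F_N$. Hence $\mathcal G=\bigcap_N(\mathcal H\cup\mathcal F_N)$ is residual. For $f\in\mathcal G\setminus\mathcal H$, Lemma \ref{chain} shows that the values of the low flip orbits tend to $c$, and that $c$ is the first accumulation point. \qed

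\section{Proof of Theorem \ref{cascade}}

Give two symbols $\alpha,\beta$ the weights $\|\alpha\|=9$ and $\|\beta\|=6$, and extend the weight additively to words. For small $\lambda>0$, take an affine horseshoe on these symbols whose derivative on the rectangle of $w$ is
$$-\operatorname{diag}(\lambda^{-\|w\|},\lambda^{7\|w\|}).$$
Let $f_0$ be affine and close to $1$ on a rectangle containing the cylinder $\beta|\alpha$, with unstable and stable derivatives $\pm\lambda^8$ and $\pm\lambda^{14}$. Let it vanish on the rest of $\Lambda$. We consider all $f$ sufficiently $C^1$-close to $f_0$.

Say that two words $(\alpha,\beta)$ of odd length are in \emph{state} $(a,s,\pm)$ if the following hold.
\begin{itemize}
\item Every horseshoe with $m$ close enough to $c$ consists of concatenations of $\alpha$ and $\beta$.
\item In any concatenation we have $f<c$, except possibly at one marked point for each occurrence of $\beta\alpha$.
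\item Let $\pi$ be a product of $\#\pi$ letters, starting with $\alpha$. Change the letters to the right of $\beta\pi$, the nearest one from $\beta$ to $\alpha$. Then the value at the point marked by the initial $\beta\alpha$ changes by $(-1)^{\#\pi}\lambda^{a+\|\pi\|}$.
\item Let $\pi$ be any product of letters. Change the letters to the left of $\pi\beta\alpha$, the nearest one from $\beta$ to $\alpha$. Then the value at the point marked by the final $\beta\alpha$ changes by $\pm(-1)^{\#\pi}\lambda^{s+7\|\pi\|}$.
\end{itemize}
The last two statements hold up to positive factors between $C^{-1}$ and $C$, with $C$ independent of $\lambda$. For a suitable choice of signs in $f_0$, the original symbols are in state $(8,56,+)$. We renormalize twice. In each comparison below, the effect quoted exceeds all later effects by a factor of order at least $\lambda^{-6}$.

\smallskip\noindent\emph{First step.}
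Classify the marked points by the length $k$ of the run of $\alpha$ that follows. The effects $\lambda^{17}$ and $\lambda^{26}$ show that the class $k=2$ lies strictly below the classes $k=1$ and $k\ge3$. The sequences with $k=2$ throughout contain a horseshoe. So horseshoes with $m$ close to $c$ have only $k=2$.

Within this class the largest effect is $\lambda^{32}$. It puts $\beta|\alpha\alpha\beta\alpha$ strictly below $\beta|\alpha\alpha\beta\beta$. The lower class alone allows only periodic orbits, so every horseshoe with $m$ close to $c$ meets the upper class. Hence $f<c$ on the lower class. Thus
$$(\alpha',\beta')=(\beta,\ \beta\alpha^2)$$
has weights $(6,24)$ and is in state $(32,56,-)$. Indeed, a common future $\pi$ in the new letters is the common future $\alpha^2\pi\beta$ in the old ones, and $\alpha'$ then supplies the next old letter $\beta$. In the past, $\alpha'$ ends with $\beta$ and $\beta'$ ends with $\alpha$.

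\smallskip\noindent\emph{Second step.}
The effects $\lambda^{38}$ and $\lambda^{44}$ again force $k=2$. The largest remaining effect is now $\lambda^{56}$, from the past, since the next one from the future is $\lambda^{68}$. It puts $\alpha'\beta'|\alpha'\alpha'$ strictly below $\beta'\beta'|\alpha'\alpha'$. As before, $f<c$ on the lower class. Thus
$$(\alpha'',\beta'')=(\beta'\alpha'^2,\ \beta')$$
has weights $(36,24)$ and is in state $(32,224,+)$. Here a common future $\alpha''\pi$ becomes $\alpha'^2\pi\beta'$, of the same weight and parity. A common past $\pi$ becomes $\pi\beta'$, which adds $7\cdot24$ to $s$ and reverses the sign.

\smallskip
This is the initial state with all exponents multiplied by $4$, and with the same constant $C$. So the two steps can be repeated forever.

At each stage the periodic orbit of $\beta\alpha^2$ is low, and it is a flip orbit because its length is odd. It contains a marked point of that stage, and the range of the marked values shrinks to $c$. Hence $\cL_{\varphi,f}\cap(-\infty,c)$ contains infinitely many values of flip orbits. Every periodic orbit contracts area, so $f\notin\mathcal H$ by Theorem \ref{main}(b). \qed

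\end{document}
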